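\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\mc}{\mathcal}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Ad}{\mathrm{Ad}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notat}[thm]{Notation}

\numberwithin{equation}{section}

\begin{document}

\title[Approximation Properties from the Fusion Rules]
{Approximation properties for free quantum groups from the fusion rules}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Free quantum groups, Haagerup approximation property, metric approximation property, completely bounded multipliers.}
\thanks{2020 \textit{Mathematics Subject Classification:} 46L67 (Primary); 46L07, 46L10 (Secondary)}

\begin{abstract}
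We give a short proof of Brannan's theorem that, for every $N \ge 2$, the reduced von Neumann algebras of $O_N^+$ and $U_N^+$ have the Haagerup approximation property and their reduced C$^\ast$-algebras have the metric approximation property. The two families are treated together, using only the Peter--Weyl theory and Banica's fusion rules. The finite rank maps we obtain are completely contractive.
\end{abstract}
\maketitle

\section{Introduction} \label{section_intro}

The free unitary and free orthogonal quantum groups were introduced by Wang \cite{Wa}. Given $N \ge 2$, let $A_u(N)$ be the universal C$^\ast$-algebra generated by the entries of an $N \times N$ matrix $U = [u_{ij}]$ such that $U$ and $\overline{U} = [u_{ij}^*]$ are both unitary, and let $A_o(N)$ be its quotient by the relations $u_{ij} = u_{ij}^*$. The coproduct
\[
\Delta(u_{ij}) = \sum_{k=1}^N u_{ik} \otimes u_{kj} \qquad (1 \le i,j \le N)
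\]
turns these algebras into compact quantum groups, denoted by $U_N^+$ and $O_N^+$. If $\G$ is either of them, its Haar state is a trace, whose GNS representation generates the reduced C$^\ast$-algebra $C(\G)$ and the von Neumann algebra $L^\infty(\G)$. These have much in common with the operator algebras of free groups \cite{Ba, VaVe}.

Two of the shared features go back to Haagerup \cite{Ha}. A finite von Neumann algebra $(M,\tau)$ has the \textit{Haagerup approximation property} (HAP) if its identity map is a pointwise $\|\cdot\|_2$-limit of normal, unital, completely positive, $\tau$-preserving maps which are compact on $L^2(M)$. A C$^\ast$-algebra has the \textit{metric approximation property} (MAP) if its identity map is a point-norm limit of finite rank contractions. If these can be taken completely contractive, it has the \textit{completely contractive approximation property} (CCAP).

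Brannan \cite{Br} proved that $L^\infty(\G)$ has the HAP and that $C(\G)$ has the MAP, for both families and all $N \ge 2$. He obtains the HAP for $O_N^+$ from multipliers given by Chebyshev polynomials, and passes to $U_N^+$ through Banica's free product model \cite{Ba} and Boca's theorem on free products \cite{Bo}. For $N \ge 3$ the MAP then rests on Vergnioux's property of rapid decay \cite{Ve}. For $U_2^+$ he deduces the CCAP from the isomorphism $L^\infty(U_2^+) \cong L(\mathbb F_2)$. Freslon \cite{Fr} later established the CCAP for all $N$, combining Brannan's multipliers with a polynomial bound for the completely bounded norms of the isotypic projections of $O_N^+$. This bound uses Vergnioux's formulas for the norms of intertwiners. De Commer, Freslon and Yamashita \cite{DeFrYa} gave another proof, valid also beyond the Kac case, by means of monoidal equivalence with $SU_q(2)$, a holomorphic family of multipliers, and the free product methods of \cite{RiXu}.

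In this paper we derive the HAP (Theorem \ref{thm_HAP}) and the CCAP, hence the MAP (Theorem \ref{thm_MAP}), directly from the fusion rules. We need no rapid decay, free products, monoidal equivalence, special functions or formulas for intertwiners. The proof rests on two observations.
\begin{enumerate}
\item The variance of the weights of a circle of rotations in $O_N \subset \G$ is additive under tensor products. This forces it to grow at least linearly in the word length (Lemma \ref{lem_variance}), and the HAP follows.
\item For $N \ge 3$, the top component of a tensor product of two irreducibles occupies at least three quarters of the dimension. This lets us write the relevant isotypic projections in terms of a partial trace and a Neumann series (Lemma \ref{lem_key}), and the CCAP follows. For $N=2$ a trivial dimension bound takes the place of this lemma.
\end{enumerate}

We believe these two arguments to be new, but the framework around them is not. Lemma \ref{lem_average} is a case of the averaging procedure of \cite{KrRu} and \cite{Br}, in the form given to it for $O_N^+$ by Fima and Vergnioux \cite{FiVe}. Up to a change of time scale, our semigroup is the heat semigroup of \cite{CiFrKu} on $O_N^+$ (see \cite{BrGaJu} for its relation with $O_N$), and one of the Brownian motions of \cite{De} on $U_N^+$. Sorting matrix blocks according to a common ancestor is the method used for trees by Bo\.zejko and Picardello \cite{BoPi} (see also \cite{Oz}). Freslon's block decomposition \cite{Fr} is the closest predecessor of Section \ref{section_MAP}, and the maps $J$ used there are of the kind which define the boundary in \cite{VaVe}. The final truncation is Haagerup's \cite{Ha}.

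Section \ref{section_prelims} fixes notation and recalls the fusion rules. The HAP is proved in Section \ref{section_HAP}, and the MAP in Section \ref{section_MAP}.

\section{Preliminaries and Notation} \label{section_prelims}

Throughout, $N \ge 2$ is fixed and $\G = (A,\Delta)$ is $O_N^+$ or $U_N^+$, with Haar trace $h$. We refer to \cite{Wo, NeTu} for compact quantum groups and to \cite{Pa} for completely bounded maps. We abbreviate ``normal, unital and completely positive'' to NUCP, and $\tr$ always denotes the \textit{normalized} trace of a matrix algebra. The tensor product of corepresentations is $V \boxtimes V' = [v_{ij}v'_{kl}]$. Since $h$ is a trace, the conjugate $\overline V = [v_{ij}^*]$ of a unitary corepresentation is again unitary.

Consider the alphabet $\{\circ\}$ with $\overline\circ = \circ$ if $\G = O_N^+$, and the alphabet $\{\circ,\bullet\}$ with $\overline\circ = \bullet$, $\overline\bullet = \circ$ if $\G = U_N^+$. Let $W$ be the free monoid on this alphabet, with empty word $e$ and length function $|\cdot|$. We extend the bar to an antimultiplicative involution of $W$.

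\begin{thm}[Banica \cite{Ba0, Ba}] \label{thm_fusion}
There is a complete family $\{U^w\}_{w \in W}$ of pairwise inequivalent irreducible unitary corepresentations of $\G$ such that $U^e = 1$, $U^\circ = U$, $\overline{U^w} \cong U^{\overline w}$, and
\begin{equation} \label{eqn_fusion}
U^x \boxtimes U^{\overline y} \cong \bigoplus_{\substack{v,w,\sigma \in W \\ x = v\sigma, \ y = w\sigma}} U^{v\overline w} \qquad (x,y \in W).
\end{equation}
\end{thm}

The summands in (\ref{eqn_fusion}) have distinct lengths, so the decomposition is multiplicity free. Say that the pair $(x,y)$ \textit{cancels} if $x = x's$ and $y = \overline s y'$ for some letter $s$. Then (\ref{eqn_fusion}) gives
\begin{equation} \label{eqn_step}
U^x \boxtimes U^y \cong
\begin{cases}
U^{xy} \oplus (U^{x'} \boxtimes U^{y'}) & \text{if $(x,y)$ cancels,} \\
U^{xy} & \text{otherwise.}
\end{cases}
\end{equation}
A word is \textit{alternating} if each letter after the first is the conjugate of the preceding one. For $O_N^+$, all words are alternating.

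\begin{notat}
Let $H_w$ be the Hilbert space of $U^w = [u^w_{ij}]$, let $d_w = \dim H_w$, and let $\chi_w = \sum_i u^w_{ii}$. The elements $\sqrt{d_w}\,u^w_{ij}$ form an orthonormal basis of $L^2(\G)$. Their linear span $\mc A$ is a dense $\ast$-subalgebra of $C(\G)$, and we regard $\mc A \subset C(\G) \subset L^\infty(\G) \subset L^2(\G)$. Let $p_w$ be the orthogonal projection of $L^2(\G)$ onto the span of the entries of $U^w$. An operator on $L^2(\G)$ which preserves $L^\infty(\G)$ will be identified with its restriction to $L^\infty(\G)$, and its completely bounded norm is computed there.
\end{notat}

\begin{lem} \label{lem_dim}
If $N = 2$, then $d_w = |w|+1$ for every alternating word $w$. If $N \ge 3$, then $d_{xy} \ge \frac34 d_xd_y$ for all $x,y \in W$.
\end{lem}

\begin{proof}
Let $s$ be a letter. By (\ref{eqn_step}), $d_{ws} = Nd_w - d_{w'}$ if $w = w'\overline s$, and $d_{ws} = Nd_w$ otherwise. The first claim follows by induction. For $N \ge 3$, induction gives $d_{ws} \ge 2d_w$, and taking conjugates gives $d_{sw} \ge 2d_w$. By (\ref{eqn_step}) again, $d_xd_y - d_{xy}$ is either $0$ or $d_{x'}d_{y'} \le \frac14 d_xd_y$.
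\end{proof}

\section{The Haagerup Approximation Property} \label{section_HAP}

In this section we build a semigroup of NUCP maps on $L^\infty(\G)$ out of classical rotations. By universality, each real orthogonal matrix $g \in O_N$ defines a character $\epsilon_g$ of $A$ with $\epsilon_g(u_{ij}) = g_{ij}$. Putting $U^w(g) = [\epsilon_g(u^w_{ij})]$, we get a continuous unitary representation of $O_N$ on $H_w$.

\begin{lem} \label{lem_average}
For each $g \in O_N$, the operator $S_g = \sum_{w} \tr(U^w(g))\,p_w$ is an $h$-preserving NUCP map on $L^\infty(\G)$.
\end{lem}

\begin{proof}
The automorphism $\rho_g = (\id \otimes \epsilon_g)\Delta$ of $A$ preserves $h$, so it induces an automorphism of $L^\infty(\G)$. The coproduct induces a normal trace-preserving embedding $\Delta: L^\infty(\G) \to L^\infty(\G) \overline\otimes L^\infty(\G)$. Its $L^2$-adjoint $\Delta^*$ is the trace-preserving conditional expectation onto the image, followed by $\Delta^{-1}$. Hence $\Delta^* \circ (\rho_g \otimes \id) \circ \Delta$ is NUCP and $h$-preserving. The orthogonality relations give $\Delta^*(u^w_{ik} \otimes u^w_{lj}) = \delta_{kl}\,d_w^{-1}u^w_{ij}$, so this composition sends $u^w_{ij}$ to
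\[
\Delta^*\Big(\sum_{k,l} U^w(g)_{kl}\, u^w_{ik} \otimes u^w_{lj}\Big) = \tr(U^w(g))\,u^w_{ij}. \qedhere
\]
\end{proof}

Let $g_\theta \in O_N$ be the rotation through the angle $\theta$ in the first two coordinates. Write $U^w(g_\theta) = e^{i\theta D_w}$ with $D_w$ self-adjoint. Since $g_{-\theta}$ is conjugate to $g_\theta$ in $O_N$, we have $\tr(D_w) = 0$. Define
\[
\psi(w) = \tfrac N2\, \tr(D_w^2) \qquad (w \in W).
\]
Then $\psi(e) = 0$. For a letter $s$, the nonzero eigenvalues of $D_s$ are $1$ and $-1$, both simple, so $\psi(s) = 1$.

\begin{lem} \label{lem_variance}
We have $\psi(xy) = \psi(x) + \psi(y)$ whenever $(x,y)$ does not cancel, and $\psi(w) \ge |w|$ for all $w \in W$.
\end{lem}

\begin{proof}
On $U^x \boxtimes U^y$ the rotations are generated by $D_x \otimes 1 + 1 \otimes D_y$. The square of this operator has normalized trace $\tr(D_x^2) + \tr(D_y^2)$. Therefore $\psi(x) + \psi(y)$ is the average of $\psi$ over the irreducible summands of $U^x \boxtimes U^y$, weighted by their dimensions. This proves the first claim.

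For the second, we show by induction on $|w|$ that $\psi(ws) \ge \psi(w) + 1$ for every letter $s$. If $(w,s)$ does not cancel, equality holds. Otherwise $w = w'\overline s$, and $\psi(w)+1$ is a weighted average of $\psi(ws)$ and $\psi(w')$. By the induction hypothesis $\psi(w')$ lies below this average, so $\psi(ws)$ lies above it.
\end{proof}

\begin{prop} \label{prop_semigroup}
For each $t > 0$, the operator $T_t = \sum_w e^{-t\psi(w)}p_w$ is an $h$-preserving NUCP map on $L^\infty(\G)$.
\end{prop}

\begin{proof}
Take $\theta = \sqrt{Nt/m}$. As $m \to \infty$, we have $\tr(U^w(g_\theta)) = 1 - t\psi(w)/m + o(1/m)$ for each $w$. So the contractions $(S_{g_\theta})^m$ converge strongly to $T_t$ on $L^2(\G)$. A bounded sequence in $L^\infty(\G)$ which converges in $L^2(\G)$ converges strongly to an element of $L^\infty(\G)$. By Lemma \ref{lem_average}, $T_t$ is therefore a unital, completely positive, $h$-preserving map on $L^\infty(\G)$. It is normal because it is $\|\cdot\|_2$-continuous.
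\end{proof}

\begin{thm} \label{thm_HAP}
For every $N \ge 2$, $L^\infty(O_N^+)$ and $L^\infty(U_N^+)$ have the HAP.
\end{thm}

\begin{proof}
Each $p_w$ has finite rank, there are finitely many words of each length, and $e^{-t\psi(w)} \le e^{-t|w|}$. So $T_t$ is compact on $L^2(\G)$ for $t>0$. As $t \to 0$, the contractions $T_t$ tend to the identity on $\mc A$, hence on all of $L^2(\G)$.
\end{proof}

\section{The Metric Approximation Property for the Reduced C$^\ast$-Algebras} \label{section_MAP}

We now show that $T_t$ is a limit of finite rank maps in the completely bounded norm. As one does for discrete groups, we first replace Fourier multipliers by maps acting on matrices block by block.

\subsection{Passing to Block Matrices}

Let $V$ and $V'$ be direct sums of finite dimensional unitary corepresentations, acting on Hilbert spaces $K$ and $K'$. For $X \in B(K',K)$ and $w \in W$, put
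\[
\Ad(X) = V(X \otimes 1)V'^*, \qquad Q_w(X) = d_w\,(\id \otimes h)\big(\Ad(X)(1 \otimes \chi_w^*)\big).
\]
The functional $h(\,\cdot\,\chi_w^*)$ has norm at most $\|\chi_w\|_2 = 1$. Hence $Q_w$ is a normal map on $B(K',K)$ with
\begin{equation} \label{eqn_trivial}
\|Q_w\|_{cb} \le d_w.
\end{equation}

If $K$ and $K'$ are finite dimensional, then $\Ad(e_{jl}) = \sum_{i,k} e_{ik} \otimes v_{ij}(v'_{kl})^*$ on matrix units. Thus $B(K',K)$, with the Hilbert--Schmidt inner product, carries the unitary corepresentation $V \boxtimes \overline{V'}$. By the orthogonality relations, $Q_w$ is the orthogonal projection onto its $U^w$-isotypic component. Suppose moreover that $H$ and $H'$ carry two further finite dimensional unitary corepresentations, and that $\mc E \subseteq B(H',H)$ is an invariant subspace carrying $Z = [z_{pq}]$. The same computation, now with coefficients $v_{ij}z_{pq}(v'_{kl})^*$, shows that
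\begin{equation} \label{eqn_middle}
B(K',K) \otimes \mc E \subseteq B(K' \otimes H', K \otimes H) \ \text{ is invariant and carries } \ V \boxtimes Z \boxtimes \overline{V'}.
\end{equation}

Let $\mc H = \bigoplus_{x \in W} H_x$. On $B(\mc H)$, each $Q_w$ acts separately on the blocks $B_{x,y} := B(H_y,H_x)$, and $B_{x,y}$ decomposes as in (\ref{eqn_fusion}).

\begin{lem} \label{lem_transfer}
If $f: W \to \C$ has finite support, then the completely bounded norm of $\sum_w f(w)p_w$ on $L^\infty(\G)$ is at most that of $\sum_w f(w)Q_w$ on $B(\mc H)$.
\end{lem}

\begin{proof}
Let $V = V'$ be the regular corepresentation on $L^2(\G)$, given by $V(y \otimes z) = \Delta(y)(1 \otimes z)$ for $y,z \in \mc A$. Then $\Ad$ restricts to $\Delta$ on $L^\infty(\G)$, so $Q_w$ restricts to $p_w$ by the orthogonality relations. Now $V$ is a direct sum of copies of the $U^x$. Hence $B(L^2(\G))$ is an invariant corner of $B(\ell^2) \overline\otimes B(\mc H)$, on which $Q_w$ acts as $\id \otimes Q_w$.
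\end{proof}

\subsection{An Estimate on a Single Block}

When $N \ge 3$, the bound (\ref{eqn_trivial}) grows exponentially in $|w|$. On a single block it can be replaced by a constant.

\begin{lem} \label{lem_key}
Let $N \ge 3$ and $v,w,\sigma \in W$. The restriction of $Q_{v\overline w}$ to $B_{v\sigma,w\sigma}$ has completely bounded norm at most $8$.
\end{lem}

\begin{proof}
By (\ref{eqn_fusion}), $B_{v\sigma,w\sigma}$ contains exactly one invariant subspace equivalent to $U^v \boxtimes U^{\overline w}$. Let $R_{v,w,\sigma}$ be the orthogonal projection onto it. By (\ref{eqn_step}), on this block we have $Q_{v\overline w} = R_{v,w,\sigma} - R_{v',w',s\sigma}$ if $v = v's$ and $w = w's$ for some letter $s$, and $Q_{v\overline w} = R_{v,w,\sigma}$ otherwise. So it suffices to prove that $\|R_{v,w,\sigma}\|_{cb} \le 4$ for all $v,w,\sigma$.

View $H_{v\sigma}$ and $H_{w\sigma}$ as invariant subspaces of $H_v \otimes H_\sigma$ and $H_w \otimes H_\sigma$, and let $F$ and $F'$ be the projections onto their orthogonal complements. Consider the complete contractions
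\begin{align*}
J&: B_{v,w} \to B_{v\sigma,w\sigma}, & J(X) &= (1-F)(X \otimes 1)(1-F'), \\
L&: B_{v,w} \otimes B(H_\sigma) \to B_{v,w}, & L &= \id \otimes \tr.
\end{align*}
The map $X \mapsto X \otimes 1$ is an intertwiner (take $\mc E = \C 1$ in (\ref{eqn_middle})), and its Hilbert--Schmidt adjoint is $d_\sigma L$. Hence $J$ and $L$ are intertwiners, and $J^*$ is the restriction of $d_\sigma L$ to the corner $B_{v\sigma,w\sigma}$.

The same holds with $w$ replaced by $v$. Since $F$ is fixed by $\Ad$, so is $(\id \otimes \tr)(F) \in B(H_v)$, which is therefore a scalar $\varepsilon$ by Schur's lemma. Taking traces and using Lemma \ref{lem_dim}, we find
\[
0 \le \varepsilon = 1 - \frac{d_{v\sigma}}{d_vd_\sigma} \le \frac14.
\]
Likewise $(\id \otimes \tr)(F')$ is a scalar $\varepsilon' \in [0,\frac14]$. Expanding the definition of $J$ gives
\[
LJ(X) = (1 - \varepsilon - \varepsilon')X + L\big(F(X \otimes 1)F'\big).
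\]
To bound the last term, take an orthonormal basis $(\xi_i)$ of $H_\sigma$ and put $\Omega = d_\sigma^{-1/2}\sum_i \xi_i \otimes \xi_i$. Define $C\xi = (F \otimes 1)(\xi \otimes \Omega)$ for $\xi \in H_v$, and define $C'$ on $H_w$ in the same way using $F'$. The last term is then $C^*(X \otimes 1 \otimes 1)C'$, where $C^*C = \varepsilon$ and $C'^*C' = \varepsilon'$. Consequently
\[
\|\id - LJ\|_{cb} \le \varepsilon + \varepsilon' + \sqrt{\varepsilon\varepsilon'} \le \tfrac34,
\]
and the Neumann series shows that $LJ$ is invertible with $\|(LJ)^{-1}\|_{cb} \le 4$.

In particular $J$ is an injective intertwiner, so its range is the range of $R_{v,w,\sigma}$. On $B_{v\sigma,w\sigma}$ we thus have
\[
R_{v,w,\sigma} = J(J^*J)^{-1}J^* = J(LJ)^{-1}L,
\]
which has completely bounded norm at most $4$.
\end{proof}

\subsection{Truncating the Semigroup}

We return to arbitrary $N \ge 2$ and put the blocks together.

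\begin{prop} \label{prop_sphere}
For all $t \ge 0$ and $n \ge 0$,
\[
\Big\|\sum_{|x| = n} e^{-t\psi(x)}p_x\Big\|_{cb} \le 8(n+1)^5e^{-tn}.
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem_transfer}, it is enough to bound $\Theta = \sum_{|x|=n} e^{-t\psi(x)}Q_x$ on $B(\mc H)$. By (\ref{eqn_fusion}), $\Theta$ vanishes on every block except those of the form $B_{v\sigma,w\sigma}$ with $|v| + |w| = n$. Such a block determines $v$, $w$ and $\sigma$, and $\Theta$ acts on it as $e^{-t\psi(v\overline w)}Q_{v\overline w}$.

Write $v = v_0a$ and $w = w_0b$, where $a$ and $b$ are the longest alternating suffixes of $v$ and $w$. For any word $y$, neither $(v_0,ay)$ nor $(w_0,by)$ cancels. By (\ref{eqn_step}) we may identify $H_{v\sigma} = H_{v_0} \otimes H_{a\sigma}$ and $H_{w\sigma} = H_{w_0} \otimes H_{b\sigma}$, and we have $U^{v\overline w} \cong U^{v_0} \boxtimes U^{a\overline b} \boxtimes U^{\overline{w_0}}$. It follows from (\ref{eqn_middle}), multiplicity one and Lemma \ref{lem_variance} that
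\begin{equation} \label{eqn_factor}
\Theta = e^{-t\psi(v_0)}e^{-t\psi(a\overline b)}e^{-t\psi(\overline{w_0})}\,(\id \otimes Q_{a\overline b}) \quad \text{on } B_{v\sigma,w\sigma} = B_{v_0,w_0} \otimes B_{a\sigma,b\sigma}.
\end{equation}
Here $Q_{a\overline b}$ has completely bounded norm at most $8(n+1)^2$ on $B_{a\sigma,b\sigma}$. For $N \ge 3$ this follows from Lemma \ref{lem_key}. For $N = 2$ it follows from (\ref{eqn_trivial}) and Lemma \ref{lem_dim}, since $d_{a\overline b} \le d_ad_b \le (n+1)^2$.

Call $(|v|,a)$ the \textit{type} of $v$, and fix two types $(k,a)$ and $(l,b)$ with $k + l = n$. Let $K = \bigoplus H_{v_0}$ and $K' = \bigoplus H_{w_0}$, where $v = v_0a$ and $w = w_0b$ run over the words of these types. Let $\Lambda = \bigoplus e^{-t\psi(v_0)}$ and $\Lambda' = \bigoplus e^{-t\psi(\overline{w_0})}$ be the corresponding diagonal operators on $K$ and $K'$. As $\sigma$ runs over $W$, the subspaces $K \otimes H_{a\sigma} = \bigoplus_v H_{v\sigma}$ of $\mc H$ are mutually orthogonal, and so are the subspaces $K' \otimes H_{b\sigma}$. For $X \in B(\mc H)$, let $X_\sigma \in B(K',K) \otimes B_{a\sigma,b\sigma}$ be the associated corner of $X$, and put
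\[
\Theta^{k,a}_{l,b}(X) = e^{-t\psi(a\overline b)} \bigoplus_{\sigma \in W} (\Lambda \otimes 1)\big[(\id \otimes Q_{a\overline b})(X_\sigma)\big](\Lambda' \otimes 1).
\]
The norm of a direct sum is the supremum of the norms of its terms, and $e^{-t\psi(a\overline b)}\|\Lambda\|\|\Lambda'\| \le e^{-tn}$ by Lemma \ref{lem_variance}. Hence $\|\Theta^{k,a}_{l,b}\|_{cb} \le 8(n+1)^2e^{-tn}$.

Comparing blocks using (\ref{eqn_factor}), we see that $\Theta$ is the sum of the maps $\Theta^{k,a}_{l,b}$ over all pairs of types with $k+l = n$. An alternating word is determined by its length and its last letter. So the number of these pairs is at most $\sum_{k+l = n}(2k+1)(2l+1) \le (n+1)^3$.
\end{proof}

\begin{thm} \label{thm_MAP}
For every $N \ge 2$, $C(O_N^+)$ and $C(U_N^+)$ have the CCAP. In particular, they have the MAP.
\end{thm}

\begin{proof}
For $t > 0$, let $T_{t,m} = \sum_{|w| \le m} e^{-t\psi(w)}p_w$. By Proposition \ref{prop_sphere}, this sequence converges in the completely bounded norm as $m \to \infty$. The limit is $T_t$, since $T_{t,m} \to T_t$ on $L^2(\G)$. Choose $m(t)$ with $\|T_t - T_{t,m(t)}\|_{cb} \le t$, and put $\Phi_t = (1+t)^{-1}T_{t,m(t)}$. As $\|T_t\|_{cb} = 1$ by Proposition \ref{prop_semigroup}, $\Phi_t$ is a complete contraction, and $\|\Phi_t - T_t\|_{cb} \le 2t$. It has finite rank and its range lies in $\mc A$. When $t \to 0$ we have $T_tz \to z$ in norm for every $z \in \mc A$, and hence $\Phi_tz \to z$. By density, the same holds for every $z \in C(\G)$.
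\end{proof}

\begin{rem}
The maps $\Phi_t$ are normal, and $\|\Phi_tz - z\|_2 \to 0$ for all $z \in L^\infty(\G)$. So the proof also gives the weak$^\ast$ version of the CCAP for $L^\infty(\G)$.
\end{rem}

\begin{rem}
For $O_N^+$ there is only one word, and thus one type, of each length. When $N \ge 3$, the proof of Proposition \ref{prop_sphere} with $t = 0$ therefore involves $n+1$ maps, each of completely bounded norm at most $8$. This gives
\[
\|p_w\|_{cb} \le 8(|w|+1) \qquad (\G = O_N^+, \ N \ge 3, \ w \in W).
\]
Freslon's polynomial bound \cite{Fr} can thus be taken linear, with a constant independent of $N$, as is the case for trees \cite{BoPi}.
\end{rem}

\end{document}
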